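\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SIT}{SIT}
\DeclareMathOperator{\SET}{SET}
\DeclareMathOperator{\SYCT}{SYCT}
\DeclareMathOperator{\chr}{ch}
\DeclareMathOperator{\lead}{in}
\DeclareMathOperator{\Van}{Van}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dI}{\mathfrak{S}^*}
\newcommand{\rdI}{\mathcal{R}\mathfrak{S}^*}
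\newcommand{\bA}{\bar{\mathcal{A}}}

\title[Prime factorisation of Schur-like functions]{Prime factorisation of Schur-like quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dual immaculate, extended Schur, quasisymmetric Schur and Young quasisymmetric Schur functions, their row-strict versions, and the quasisymmetric Macdonald polynomials are prime elements of the ring $\QSym$ of quasisymmetric functions. Hence the composition factors of an induction product of the associated 0-Hecke modules determine the characteristics of the modules that were multiplied. The proofs rest on one valuation, which bounds the number of prime factors of any homogeneous quasisymmetric function.

McNamara and Ward (2014) asked whether every connected labelled poset has a prime generating function, and whether a connected and a disconnected labelled poset can have the same generating function. These questions remain open. We answer both for oriented posets, in which strict and weak edges are assigned freely. The two extreme triangulations of a cyclic polytope give a connected oriented poset on six elements with the same generating function as a disconnected labelled poset. Connected oriented posets can have arbitrarily many prime factors, and the six-element example is the only reducible one among bounded posets of length two.
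\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Several bases of $\QSym$ are studied because they share properties with the Schur functions. Among them are the quasisymmetric Schur functions \cite{HLMvW}, their Young and row-strict forms \cite{LMvW,MN,MRem}, the dual immaculate functions \cite{BBSSZ14} and the extended Schur functions \cite{AS}. These are characteristics of 0-Hecke modules built on standard tableaux \cite{BBSSZ15,Sea,TvW}. Niese, Sundaram, van Willigenburg, Vega and Wang \cite{NSvWVW} added the row-strict dual immaculate and row-strict extended Schur functions, together with modules for four descent sets on standard immaculate tableaux.

That work concentrates on whether the modules split as direct sums. We take up the corresponding question for the induction product. A Schur function is a prime element of the ring of symmetric functions, so a product of Schur functions determines its factors. This extends to connected skew shapes \cite{BRvW}, and Rajan \cite{Raj} proved a counterpart for tensor products of irreducible representations of simple algebraic groups. In $\QSym$, Lam and Pylyavskyy \cite{LP} showed that the monomial and fundamental functions are prime.

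Our first result, contained in Theorems~\ref{thm:imm} and~\ref{thm:qs}, is that all the Schur-like bases named above consist of primes. The same holds for the other nonzero characteristics constructed in \cite{NSvWVW}, and for the quasisymmetric Macdonald polynomials of \cite{CHMMW}. The tool is a valuation $\nu$ on $\QSym$ that is positive on every nonconstant homogeneous element (Theorem~\ref{thm:nu}). For a function that is positive in the fundamental basis, the equality $\nu=1$ can be checked from initial segments of descent sets.

The general problem behind these results is due to McNamara and Ward \cite[Questions 7.1 and 7.2]{MW}. Let $K_P$ be the $P$-partition generating function of a labelled poset $P$, which is the characteristic of a 0-Hecke module on the linear extensions of $P$ \cite{DHT}. Suppose that $P$ is connected.
\begin{enumerate}
\item[(Q1)] Can $K_P=K_QK_R$ for nonempty labelled posets $Q$ and $R$?
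\item[(Q2)] Is $K_P$ always irreducible in $\QSym$?
\end{enumerate}
Liu and Weselcouch \cite{LW} proved irreducibility for natural labellings, after earlier work of Hasebe and Tsujie \cite{HT}. For arbitrary labellings we obtain only partial results, Theorem~\ref{thm:labelled} and Proposition~\ref{prop:chains}. We do not settle (Q1) or (Q2) for labelled posets.

We do settle them for oriented posets, the wider class used by McNamara \cite{McN} to treat cylindric shapes. Here each edge of the Hasse diagram is declared weak or strict, whether or not a labelling induces that choice. In this class the answer to (Q1) is yes and the answer to (Q2) is no. The two posets in Figure~\ref{fig:main} have the same generating function, although only one is connected. They begin an infinite family (Theorem~\ref{thm:cyclic}). Moreover, the generating function of every connected labelled poset is a proper factor of that of a connected oriented poset (Theorem~\ref{thm:universal}). Every proper convex subposet of the six-element example is labelled, and its generating function is positive in the fundamental basis. A positive answer to (Q2) for labelled posets therefore cannot follow from those two properties alone.

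\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=2pt},
                    s/.style={double,double distance=2pt}]
\node[v] (o) at (0,0) {};
\node[v] (a) at (-1.8,1.3) {};
\node[v] (b) at (-0.6,1.3) {};
\node[v] (c) at (0.6,1.3) {};
\node[v] (d) at (1.8,1.3) {};
\node[v] (t) at (0,2.6) {};
\draw (o)--(a); \draw (a)--(t);
\draw (o)--(b); \draw[s] (b)--(t);
\draw[s] (o)--(c); \draw (c)--(t);
\draw[s] (o)--(d); \draw[s] (d)--(t);
\node at (0,-0.7) {$O_2$};
\node[v] at (4.8,1.3) {};
\node[v] (m) at (7,1.3) {};
\node[v] (l1) at (6.2,0) {};
\node[v] (l2) at (7.8,0) {};
\node[v] (u1) at (6.2,2.6) {};
\node[v] (u2) at (7.8,2.6) {};
\draw (l1)--(m); \draw[s] (l2)--(m);
\draw (m)--(u1); \draw[s] (m)--(u2);
\node at (6.2,-0.7) {$\bullet\sqcup X_1$};
\end{tikzpicture}
\caption{A connected oriented poset and a disconnected labelled poset with equal generating functions. Double edges are strict.}
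\label{fig:main}
\end{figure}

Two of our ingredients have a history. The substitution that defines $\nu$ is the quasisymmetric form of the passage to one even and one odd variable in the theory of hook Schur functions \cite{BR}. Its first-order term is essentially the functional $\tilde\eta$ of \cite{LW}, and extracting leading coefficients is a device used in \cite{LP,MW}. The identity behind Figure~\ref{fig:main} is classical: it equates the volumes of the lower and upper triangulations of a cyclic polytope \cite{Gal,Ram}, and it is closely related to the signed volume formulas of \cite{DR}. Our contribution there is to read both sides as generating functions of oriented posets.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:valuation} constructs the valuation, and Section~\ref{sec:schurlike} applies it to the Schur-like bases and their modules. Labelled posets are treated in Section~\ref{sec:labelled} and the counterexamples in Section~\ref{sec:cyclic}. In Section~\ref{sec:lengthtwo} we determine all reducible examples among bounded oriented posets of length two. Table~\ref{table:summary} at the end compares our results with earlier work.

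\section{Background}\label{sec:background}

Our reference for quasisymmetric functions is \cite{LMvW}. We work over a field $\bK$ of characteristic zero and write $[n]=\{1,\dots,n\}$. For $D\subseteq[n-1]$, the \emph{fundamental quasisymmetric function} is
\[
F_{n,D}=\sum_{\substack{i_1\le\dots\le i_n\\ i_j<i_{j+1}\text{ if }j\in D}}x_{i_1}\cdots x_{i_n}.
\]
We also write it as $F_\alpha$, where $\alpha\vDash n$ is the composition whose proper partial sums form $D$. Put $p_1=x_1+x_2+\cdots$, and let $\fm$ be the ideal of $\QSym$ spanned by the homogeneous elements of positive degree.

The ring $\QSym$ is a polynomial ring \cite{MR95}, so its irreducible elements are prime. Factors of homogeneous elements are homogeneous. There are algebra automorphisms $\psi$ and $\rho$ given by
\[
\psi(F_{n,D})=F_{n,[n-1]\setminus D},\qquad \rho(F_{n,D})=F_{n,\{n-d\,:\,d\in D\}}.
\]
In finitely many variables, $\rho$ reverses their order. The coproduct $\Delta$ evaluates a function on one ordered alphabet followed by another. It is an algebra homomorphism, and
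\begin{equation}\label{eq:coprodF}
\Delta F_{n,D}=\sum_{k=0}^nF_{k,D\cap[k-1]}\otimes F_{n-k,D_{>k}},
\qquad D_{>k}=\{d-k:d\in D,\ d>k\}.
\end{equation}

The \emph{quasisymmetric characteristic} $\chr(M)$ of a module $M$ for the 0-Hecke algebra $H_n(0)$ is the sum of the fundamental functions that index its composition factors. If $M\circ N$ denotes the induction product, then $\chr(M\circ N)=\chr(M)\chr(N)$ by \cite{DKLT}.

\begin{definition}\label{def:oriented}
An \emph{oriented poset} is a finite poset $P$ in which each edge of the Hasse diagram is designated \emph{weak} or \emph{strict}. A \emph{$P$-partition} is a map $\sigma:P\to\{1,2,\dots\}$ with $\sigma(p)\le\sigma(q)$ for each weak edge $p\lessdot q$, and $\sigma(p)<\sigma(q)$ for each strict edge $p\lessdot q$. We set
\[
K_P=\sum_\sigma\prod_{p\in P}x_{\sigma(p)}.
\]
We call $P$ \emph{labelled} if there is a bijection $\omega:P\to[|P|]$ such that $p\lessdot q$ is strict exactly when $\omega(p)>\omega(q)$.
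\end{definition}

Thus $P$ is labelled if and only if no directed cycle appears when weak edges are directed upwards and strict edges downwards. Convex subposets inherit the types of their edges. Directly from the definition,
\begin{equation}\label{eq:coprodK}
K_{P\sqcup Q}=K_PK_Q,\qquad \Delta K_P=\sum_IK_I\otimes K_{P\setminus I},
\end{equation}
where $I$ runs over the order ideals of $P$. Also $\rho(K_P)$ is the generating function of the dual poset with the same edge types. If $P$ is labelled, then $K_P$ is the sum of $F_{n,D}$ over the descent sets $D$ of its linear extensions \cite{Ges,Sta}. It follows that in this case $\psi(K_P)$ is obtained by interchanging weak and strict edges.

\section{A valuation defined by initial hooks}\label{sec:valuation}

Write $f(x)$ for the evaluation of $f\in\QSym$ at a single variable $x$. With $\Delta f=\sum f_{(1)}\otimes f_{(2)}$, define
\[
\chi(f)=\sum f_{(1)}(x)\,\bigl(\psi f_{(2)}\bigr)(y)\in\bK[x,y],
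\qquad
\Theta(f)=\sum\chi(f_{(1)})\,f_{(2)}\in\QSym[x,y].
\]
Both maps are algebra homomorphisms.

\begin{definition}\label{def:hook}
Let $D\subseteq[n-1]$. A pair $(a,b)$ with $a\ge1$, $b\ge0$ and $a+b\le n$ is an \emph{initial hook} of $D$ if
\[
D\cap[a+b-1]=\{a,a+1,\dots,a+b-1\}.
\]
Its \emph{size} is $a+b$.
\end{definition}

\begin{lemma}\label{lem:theta}
Let $n\ge1$. If $D$ has an initial hook $(a,b)$ of size $n$, then $\chi(F_{n,D})=(x+y)x^{a-1}y^b$. Otherwise $\chi(F_{n,D})=0$. Consequently
\begin{equation}\label{eq:theta}
\Theta(F_{n,D})=F_{n,D}+(x+y)\sum_{(a,b)}x^{a-1}y^b\,F_{n-a-b,\,D_{>a+b}},
\end{equation}
where the sum is over the initial hooks of $D$.
\end{lemma}

\begin{proof}
The $k$th term of \eqref{eq:coprodF} contributes $x^ky^{n-k}$ to $\chi(F_{n,D})$ if $D$ avoids $[k-1]$ and contains $\{k+1,\dots,n-1\}$. Otherwise it contributes zero. A nonzero contribution forces $D=\{a,\dots,n-1\}$ for some $a\in[n]$, and then the contributing indices are $k=a-1$ and $k=a$. This gives the value of $\chi$. A second use of \eqref{eq:coprodF} gives \eqref{eq:theta}.
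\end{proof}

\begin{definition}\label{def:nu}
For $0\ne f\in\QSym$, let $\lead(f)$ be the nonzero part of $\Theta(f)$ of highest total degree in $x$ and $y$. Let $\nu(f)$ be the largest exponent $e$ such that $(x+y)^e$ divides $\lead(f)$ in $\QSym[x,y]$.
\end{definition}

\begin{theorem}\label{thm:nu}
For nonzero $f,g\in\QSym$ we have $\nu(fg)=\nu(f)+\nu(g)$. If $f$ is homogeneous of positive degree, then $\nu(f)\ge1$, and $f$ has at most $\nu(f)$ prime factors, counted with multiplicity.
\end{theorem}

\begin{proof}
The ring $\QSym[x,y]$ is a domain, so $\lead(fg)=\lead(f)\lead(g)$. The element $x+y$ is prime, since the quotient by it is the domain $\QSym[x]$. Hence $\nu$ is additive.

Let $f$ be homogeneous of positive degree. Setting $y=0$ in $\Theta(f)$ gives $f(x,x_1,x_2,\dots)$, which involves $x$ because $f$ is quasisymmetric and nonconstant. So $\lead(f)$ has positive degree in $x$ and $y$. By \eqref{eq:theta} it is divisible by $x+y$. Applying this to each prime factor of $f$ proves the bound.
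\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f=\sum_Dc_DF_{n,D}$ be nonzero, where $n\ge1$ and the $c_D$ are nonnegative integers. Consider all pairs that occur as an initial hook of some $D$ with $c_D\ne0$. If exactly one of these pairs has maximal size, then $f$ is prime.
\end{corollary}

\begin{proof}
Let $(a,b)$ be that pair. By \eqref{eq:theta}, $\lead(f)=(x+y)x^{a-1}y^bg$, where $g\in\QSym$ is a nonempty sum of fundamental functions. Hence $\nu(f)=1$.
\end{proof}

\begin{example}\label{ex:hooks}
For $F_{22}+F_{121}+F_{13}$ the initial hooks are $(1,0)$, $(2,0)$, $(1,1)$ and $(2,1)$, so this function is prime. The product
\[
F_2F_{11}=F_{31}+F_{22}+F_{13}+F_{211}+F_{121}+F_{112}
\]
has two initial hooks of size four, namely $(3,1)$ and $(2,2)$. Its leading part is $xy(x+y)^2$.
\end{example}

\section{The Schur-like functions are prime}\label{sec:schurlike}

Let $\alpha=(\alpha_1,\dots,\alpha_\ell)\vDash n$ with $n\ge1$. Its diagram has $\alpha_i$ left-justified cells in row $i$, and row $1$ is at the bottom. We follow the notation of \cite{NSvWVW}. The set $\SIT(\alpha)$ consists of the bijective fillings by $[n]$ in which rows increase to the right and the first column increases upwards. The subset $\SET(\alpha)$ consists of those in which all columns increase. The subset $\SIT^*(\alpha)$ consists of those whose first column contains $1,\dots,\ell$. For $T\in\SIT(\alpha)$ put
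\begin{align*}
\Des_{\dI}(T)&=\{i: i+1\text{ lies in a higher row than }i\},\\
\Des_{\bA^*}(T)&=\{i: i+1\text{ lies in the same row as $i$ or in a higher row}\}.
\end{align*}
Their complements in $[n-1]$ are $\Des_{\rdI}(T)$ and $\Des_{\mathcal A^*}(T)$ respectively. Summing $F_{n,\Des_{\dI}(T)}$ over $\SIT(\alpha)$ gives the dual immaculate function $\dI_\alpha$, and summing over $\SET(\alpha)$ gives the extended Schur function $\mathcal E_\alpha$. Their row-strict versions are $\rdI_\alpha=\psi(\dI_\alpha)$ and $\mathcal{RE}_\alpha=\psi(\mathcal E_\alpha)$.

The following theorem covers these four bases, as well as the further families of submodules and quotient modules in \cite{NSvWVW}.

\begin{theorem}\label{thm:imm}
Let $\mathcal T=\mathcal T_1\cap\mathcal T_2$ be nonempty, where
\begin{align*}
\mathcal T_1&\in\{\SIT(\alpha),\ \SET(\alpha),\ \SIT(\alpha)\setminus\SET(\alpha)\},\\
\mathcal T_2&\in\{\SIT(\alpha),\ \SIT^*(\alpha),\ \SIT(\alpha)\setminus\SIT^*(\alpha)\}.
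\end{align*}
If $\Des$ is any of the four descent sets above, then $\sum_{T\in\mathcal T}F_{n,\Des(T)}$ is prime in $\QSym$. In particular $\dI_\alpha$, $\rdI_\alpha$, $\mathcal E_\alpha$ and $\mathcal{RE}_\alpha$ are prime.
\end{theorem}

\begin{proof}
Since $\psi$ is an automorphism, we need only treat $\Des_{\bA^*}$ and $\Des_{\dI}$. In each case we check the hypothesis of Corollary~\ref{cor:criterion}.

The entry $1$ lies in the bottom row, so $1\in\Des_{\bA^*}(T)$ whenever $n\ge2$. Every initial hook for this descent set therefore has the form $(1,b)$, and there is at most one of each size.

Now let $(a,b)$ be an initial hook of $\Des_{\dI}(T)$. None of $1,\dots,a-1$ is a descent, so $1,\dots,a$ lie in row $1$. The entries $a,\dots,a+b$ lie in strictly increasing rows, so $b\le\ell-1$. Let $a_0$ be the largest integer such that $1,\dots,a_0$ lie in row $1$ of some $T\in\mathcal T$. Every initial hook then satisfies
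\begin{equation}\label{eq:hookbound}
a\le a_0,\qquad b\le\ell-1.
\end{equation}
If $a_0=1$, there is again at most one initial hook of each size.

Suppose that $a_0\ge2$, and choose $T\in\mathcal T$ attaining $a_0$. Form a filling $T'$ as follows. Keep $1,\dots,a_0$ in place, and write $a_0+1,\dots,a_0+\ell-1$ up the rest of the first column. Fill the remaining cells with the remaining numbers, in the relative order that those cells have in $T$. Then $T'\in\SIT(\alpha)$.

The entries outside the first column have the same relative order in $T$ and $T'$, so $T'\in\mathcal T_1$. If $\ell=1$ then $T'=T$. If $\ell\ge2$ then neither tableau lies in $\SIT^*(\alpha)$, because both have $2$ in row $1$. Hence $T'\in\mathcal T_2$ as well. The pair $(a_0,\ell-1)$ is an initial hook of $\Des_{\dI}(T')$, and by \eqref{eq:hookbound} it is the only one of maximal size.
\end{proof}

We turn to the quasisymmetric Schur functions, using the description in \cite[Chapters 4 and 5]{LMvW}. A \emph{standard Young composition tableau} of shape $\alpha$ records a way of building the diagram of $\alpha$ one cell at a time, with $i$ written in the $i$th cell added. Each step either starts a new top row, or lengthens a row such that no higher row currently has the same length. Let $\SYCT(\alpha)$ be the set of these tableaux, and let $\Des_{\hat S}(T)$ be the set of $i$ such that $i+1$ lies in the same column as $i$ or further left. The Young quasisymmetric Schur function is
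\[
\hat S_\alpha=\sum_{T\in\SYCT(\alpha)}F_{n,\Des_{\hat S}(T)}.
\]
The quasisymmetric Schur functions are the images of the $\hat S_\alpha$ under $\rho$. The two row-strict families are the images of these two families under $\psi$.

\begin{theorem}\label{thm:qs}
Every quasisymmetric Schur function and every Young quasisymmetric Schur function is prime in $\QSym$. So are their row-strict versions.
\end{theorem}

\begin{proof}
It suffices to treat $\hat S_\alpha$. Let $(a,b)$ be an initial hook of $\Des_{\hat S}(T)$. The entries $1,\dots,a$ lie in strictly increasing columns, so they fill the first $a$ cells of row $1$. If $b\ge1$, then $a+1$ cannot extend row $1$, since $a$ is a descent. It therefore starts row $2$. The next descents force $a+2,\dots,a+b$ into the first column as well.

Build the diagram again, first adding all of row $1$ and then adding the other cells in the order given by $T$. The rule for lengthening a row refers only to higher rows, so each step is permitted. The resulting tableau $T'\in\SYCT(\alpha)$ has $1,\dots,\alpha_1$ in row $1$, and its next $b$ entries lie in the first column. Thus $(\alpha_1,b)$ is an initial hook of $\Des_{\hat S}(T')$.

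It follows that every initial hook of maximal size has first coordinate $\alpha_1$. There is only one such pair, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{remark}\label{rem:LW}
For $\dI_\alpha$ alone, primality also follows from the functional $\eta$ of \cite{LW}, which vanishes on $\fm^2$ and takes the value $\pm1$ on $\dI_\alpha$. No functional of this kind can handle all the $\mathcal E_\alpha$ or $\hat S_\alpha$. Indeed $\mathcal E_{22}=\hat S_{22}$ is the Schur function $s_{22}=F_2^2-F_1F_3$, which lies in $\fm^2$.
\end{remark}

The quasisymmetric Macdonald polynomial $G_\alpha(X;q,t)$ of \cite{CHMMW} is a homogeneous quasisymmetric function over $\bQ(q,t)$. Its coefficients are regular at $q=t=0$, where it specialises to a quasisymmetric Schur function.

\begin{corollary}\label{cor:macdonald}
Each $G_\alpha(X;q,t)$ is prime in the ring of quasisymmetric functions over $\bQ(q,t)$.
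\end{corollary}

\begin{proof}
Let $A$ be the localisation of $\bQ[q,t]$ at the ideal $(q,t)$. It is a unique factorisation domain. Quasisymmetric functions over a domain form a domain, so Gauss's lemma holds for quasisymmetric functions over $A$. A proper factorisation of $G_\alpha$ can therefore be rescaled to one with coefficients in $A$. Setting $q=t=0$ contradicts Theorem~\ref{thm:qs}.
\end{proof}

We can now state unique factorisation for the modules.

\begin{corollary}\label{cor:modules}
Let $M_1,\dots,M_r$ and $N_1,\dots,N_s$ be 0-Hecke modules whose characteristics are nonconstant elements of the eight bases named in Theorems~\ref{thm:imm} and~\ref{thm:qs}. Different modules may use different bases. If $M_1\circ\dots\circ M_r$ and $N_1\circ\dots\circ N_s$ have the same composition factors, with multiplicity, then $r=s$ and, after reordering, $\chr(M_i)=\chr(N_i)$ for all $i$.
\end{corollary}

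\begin{proof}
The two products of characteristics are equal and all their factors are prime. So the factors agree up to order and scalars. Each factor is positive in the fundamental basis and belongs to an integral basis of $\QSym$. Its coefficients are therefore coprime nonnegative integers, and the scalars equal $1$.
\end{proof}

\section{Factors of labelled poset generating functions}\label{sec:labelled}

For a labelled poset $P$, the value $\nu(K_P)$ can be read from the Hasse diagram. Call an order ideal a \emph{ribbon ideal} if it contains no chain $p\lessdot q\lessdot r$ in which the lower edge is strict and the upper edge is weak. Such shapes also occur in the Murnaghan--Nakayama rule of \cite{LW}. An ideal that contains $r$ contains the whole chain, so a union of ribbon ideals is a ribbon ideal. Let $R(P)$ be the largest one.

\begin{theorem}\label{thm:labelled}
Let $P$ be a nonempty labelled poset. Let $c$ be the number of elements of $R(P)$ that are neither the lower end of a weak edge of $R(P)$ nor the upper end of a strict edge of $R(P)$. Then $\nu(K_P)=c$. In particular $K_P$ has at most $c$ prime factors.
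\end{theorem}

\begin{proof}
Let $I$ be an ideal. By \eqref{eq:coprodK} and the description of $\psi(K_P)$, the polynomial $\chi(K_I)$ enumerates the order-preserving fillings of $I$ by two letters $x<y$ in which no strict edge has two $x$'s and no weak edge has two $y$'s. Equivalently, the lower end of each weak edge carries $x$ and the upper end of each strict edge carries $y$. These conditions constrain one element at a time, and they are consistent exactly when $I$ is a ribbon ideal. Hence
\[
\lead(K_P)=x^ay^b(x+y)^c\,K_{P\setminus R(P)}
\]
for some $a,b\ge0$. Now apply Theorem~\ref{thm:nu}.
\end{proof}

For a connected skew shape with its Schur labelling, $R(P)$ is the ribbon along the inner border and $c=1$. This recovers the irreducibility theorem of \cite{BRvW}.

The next result restricts linear factors. A poset is \emph{bounded} if it has a least element $\hat0$ and a greatest element $\hat1$.

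\begin{proposition}\label{prop:chains}
Let $P$ be a labelled poset such that $p_1$ divides $K_P$. Then $P$ has a maximal chain with only weak edges, and a maximal chain with only strict edges. In particular, $p_1$ does not divide the generating function of a bounded labelled poset with at least two elements.
\end{proposition}

\begin{proof}
For $0\ne f\in\QSym$, evaluate $f$ on the alphabet $x<x_1<x_2<\dots<x'$ to obtain an element of $\QSym[x,x']$. Let $\epsilon(f)$ be its degree in $x$, plus its degree in $x'$, minus its total degree in $x$ and $x'$. Then $\epsilon$ is nonnegative and additive on products, and $\epsilon(p_1)=1$. Thus $\epsilon(K_P)\ge1$.

Let $W$ be the largest ideal of $P$ with no strict edge, and let $W'$ be the largest filter with no strict edge. For $f=K_P$, the degrees in $x$ and $x'$ are $|W|$ and $|W'|$. If $W$ and $W'$ were disjoint, the total degree would be $|W|+|W'|$ and $\epsilon(K_P)$ would vanish. So some element lies in $W\cap W'$, and any maximal chain through it has only weak edges. Since $\psi(p_1)=p_1$, the same argument applied to $\psi(K_P)$ gives a maximal chain with only strict edges.

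If $P$ is bounded and $\hat0\ne\hat1$, the first chain gives $\omega(\hat0)<\omega(\hat1)$ and the second gives the opposite inequality.
\end{proof}

\section{Oriented posets from cyclic polytopes}\label{sec:cyclic}

In an oriented poset, a weak chain and a strict chain may join the same two elements. We show that a linear factor can then occur.

\begin{definition}\label{def:OX}
For $k\ge0$, the oriented poset $O_k$ has elements $v_1,\dots,v_k$ together with four further elements for each pair $i<j$. Each of these four covers $v_i$, is covered by $v_j$, and meets no other edge. The types of their lower and upper edges are
\[
(\text{weak},\text{weak}),\quad(\text{weak},\text{strict}),\quad
(\text{strict},\text{weak}),\quad(\text{strict},\text{strict}).
\]
The oriented poset $X_k$ is obtained from $O_k$ by attaching four leaves to each $v_i$. Two lie below $v_i$ and two lie above it, with one weak and one strict edge on each side.
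\end{definition}

For $k\ge1$ both posets are connected. The posets $O_2$ and $X_1$ appear in Figure~\ref{fig:main}.

\begin{theorem}\label{thm:cyclic}
For every $k\ge1$ we have $K_{O_k}=p_1K_{X_{k-1}}$. In particular, the connected oriented poset $O_2$ has the same generating function as the disconnected labelled poset $\bullet\sqcup X_1$.
\end{theorem}

Before giving the proof, we check a small instance.

\begin{example}\label{ex:O2}
With three variables, an $O_2$-partition must have $\sigma(v_1)=1$ and $\sigma(v_2)=3$. Summing over the four middle elements gives
\[
K_{O_2}(x_1,x_2,x_3)=x_1x_3\cdot(x_1+x_2+x_3)(x_1+x_2)(x_2+x_3)\,x_2.
\]
The centre of $X_1$ must take the value $2$, so
\[
K_{X_1}(x_1,x_2,x_3)=x_2\cdot(x_1+x_2)\,x_1\,(x_2+x_3)\,x_3.
\]
The quotient is $x_1+x_2+x_3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
It is enough to work with $N$ variables for arbitrary $N$. Put $z_t=x_1+\dots+x_t$ for $0\le t\le N$, and write $\Van(w_1,\dots,w_m)=\prod_{i<j}(w_j-w_i)$.

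In an $O_k$-partition the values $t_i=\sigma(v_i)$ increase strictly. Fix these values. The element $v_i$ contributes $z_{t_i}-z_{t_i-1}$. The four elements between $v_i$ and $v_j$ can be summed independently. In the order of Definition~\ref{def:OX}, they contribute
\[
z_{t_j}-z_{t_i-1},\qquad z_{t_j-1}-z_{t_i-1},\qquad
z_{t_j}-z_{t_i},\qquad z_{t_j-1}-z_{t_i}.
\]
Therefore
\begin{equation}\label{eq:KO}
K_{O_k}=\sum_{1\le t_1<\dots<t_k\le N}\Van(z_{t_1-1},z_{t_1},\dots,z_{t_k-1},z_{t_k}).
\end{equation}
In $X_{k-1}$, the four leaves at $v_i$ contribute
\[
(z_{t_i}-z_0)(z_{t_i-1}-z_0)(z_N-z_{t_i-1})(z_N-z_{t_i}).
\]
Since $p_1=z_N-z_0$, we obtain
\begin{equation}\label{eq:KX}
p_1K_{X_{k-1}}=\sum_{1\le t_1<\dots<t_{k-1}\le N}
\Van(z_0,z_{t_1-1},z_{t_1},\dots,z_{t_{k-1}-1},z_{t_{k-1}},z_N).
\end{equation}

For positive $x_i$, the sums \eqref{eq:KO} and \eqref{eq:KX} compute the normalised volume of a cyclic polytope of dimension $2k-1$ from its two extreme triangulations. We give an algebraic proof that they agree.

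Let $V$ be the vector space over $\bK(x_1,\dots,x_N)$ with basis $e_0,\dots,e_{2k-1}$, and put
\[
\gamma_t=\sum_{j=0}^{2k-1}z_t^{\,j}e_j,\qquad
\xi=\sum_{t=1}^N\gamma_{t-1}\wedge\gamma_t.
\]
The summands of $\xi$ commute, and each has square zero. By the Vandermonde determinant, the right sides of \eqref{eq:KO} and \eqref{eq:KX} are the coefficients of $e_0\wedge\dots\wedge e_{2k-1}$ in
\begin{equation}\label{eq:forms}
\frac{\xi^k}{k!}\qquad\text{and}\qquad
\gamma_0\wedge\frac{\xi^{k-1}}{(k-1)!}\wedge\gamma_N
\end{equation}
respectively.

Let $\iota$ be contraction with the coordinate functional of $e_0$. Then $\iota(\gamma_s\wedge\gamma_t)=\gamma_t-\gamma_s$. The sum for $\iota\xi$ telescopes, and so $\iota(\xi-\gamma_0\wedge\gamma_N)=0$. Thus $\xi-\gamma_0\wedge\gamma_N$ lies in the exterior square of the span of $e_1,\dots,e_{2k-1}$. This span has dimension $2k-1$, whence
\[
0=(\xi-\gamma_0\wedge\gamma_N)^k=\xi^k-k\,\gamma_0\wedge\xi^{k-1}\wedge\gamma_N.
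\]
The two forms in \eqref{eq:forms} are therefore equal. Finally, $\bullet\sqcup X_1$ is labelled because its Hasse diagram is a forest.
\end{proof}

We next replace the factor $p_1$ by an arbitrary generating function. Let $P$ and $Q$ be oriented posets, and fix an element $r\in Q$. Take one copy of $Q$ for each element of $P$, and join the copies of $r$ by the edges of $P$, keeping all edge types. An upward path that leaves a copy of $Q$ never returns to it, and it can pass between copies only at the copies of $r$. The resulting diagram is therefore the Hasse diagram of an oriented poset, which we call $P[Q]$. It is connected if $P$ and $Q$ are. It is labelled if $P$ and $Q$ are, since each cycle lies within one copy of $Q$ or among the copies of $r$.

\begin{theorem}\label{thm:universal}
For every connected oriented poset $Q$,
\[
K_{O_2[Q]}=K_Q\,K_{X_1[Q]}.
\]
Consequently:
\begin{enumerate}
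\item For every connected labelled poset $Q$, there are a connected labelled poset $R$ and a connected oriented poset $P$ with $K_P=K_QK_R$.
\item For every $j\ge0$, some connected oriented poset with $6^j$ elements has the same generating function as an oriented poset with $j+1$ components. This function has at least $j+1$ prime factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m_t$ be the sum of the monomials of all $Q$-partitions with $\sigma(r)=t$. Then $\sum_tm_t=K_Q$. Summing over each copy of $Q$ with its value at $r$ fixed shows that
\[
K_{P[Q]}=K_P(m_1,m_2,\dots)
\]
for every oriented poset $P$. The substitution is well defined, because $x_t$ divides $m_t$. Applying it to $K_{O_2}=p_1K_{X_1}$ proves the identity and Part~(1).

For Part~(2), let $Q_0$ be a single point and put $Q_{i+1}=O_2[Q_i]$. By induction, $K_{Q_j}=p_1\prod_{i=0}^{j-1}K_{X_1[Q_i]}$.
\end{proof}

\begin{remark}\label{rem:double}
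An oriented poset becomes a double poset in the sense of \cite{MR11}, with the same generating function, when the second order is generated by the reversed strict edges. So (Q1) and (Q2) have the same answers for double posets as for oriented posets.

A proper convex subposet of $O_2$ omits $v_1$ or $v_2$. Its Hasse diagram is a forest, and so it is labelled. Also $K_{O_2}$ is positive in the fundamental basis, by Theorem~\ref{thm:cyclic}. These are the two properties mentioned in the Introduction.
\end{remark}

\section{Bounded posets of length two}\label{sec:lengthtwo}

We finish by showing that $O_2$ is the only example of its shape. Let $B(i,j,k,l)$ be the bounded oriented poset with an antichain of $m=i+j+k+l\ge1$ elements between $\hat0$ and $\hat1$. Here $i$, $j$, $k$ and $l$ count the middle elements of the four types in Definition~\ref{def:OX}, in the order listed there. Thus $O_2=B(1,1,1,1)$. The poset $B(i,j,k,l)$ is labelled if and only if $i=0$ or $l=0$.

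\begin{theorem}\label{thm:lengthtwo}
The function $K_{B(i,j,k,l)}$ is reducible if and only if $i=j=k=l=1$.
\end{theorem}

The proof uses two derivations of $\QSym$. Let $\partial f$ be the coefficient of $x$ when a new variable $x$ is placed before all the others. Let $\partial'f$ be the coefficient of $x$ when it is placed after them. By \eqref{eq:coprodK}, $\partial K_P$ is the sum of $K_{P\setminus\{p\}}$ over the minimal elements $p$, and $\partial'K_P$ is the corresponding sum over the maximal elements.

For $0\le s\le r$, consider the star in which one element covers $r$ leaves, with $s$ weak edges and $r-s$ strict edges. With $z_t=x_1+\dots+x_t$, its generating function is
\[
u_{r,s}=\sum_{t\ge1}x_t\,z_t^{\,s}\,z_{t-1}^{\,r-s}.
\]
A telescoping sum gives
\begin{equation}\label{eq:telescope}
\sum_{s=0}^ru_{r,s}=p_1^{\,r+1}.
\end{equation}

\begin{lemma}\label{lem:stars}
Let $r\ge1$.
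\begin{enumerate}
\item A linear combination $\sum_sc_su_{r,s}$ is divisible by $p_1$ if and only if $c_0=\dots=c_r$.
\item No $u_{r,s}$ lies in $\fm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
One direction of Part~(1) is \eqref{eq:telescope}. For the other, put $\Phi(a,b)=(b-a)\sum_sc_sb^sa^{r-s}$. At the point $(x_1,x_2,x_3)=(a,b-a,-b)$ we have $p_1=0$, and the linear combination takes the value
\[
\Phi(0,a)+\Phi(a,b)+\Phi(b,0).
\]
For $1\le s\le r$, the coefficient of $b^sa^{r+1-s}$ in this polynomial is $c_{s-1}-c_s$. Divisibility by $p_1$ forces all these coefficients to vanish.

For Part~(2), Lemma~\ref{lem:theta} shows that $(x+y)^2$ divides $\chi(f)$ for every $f\in\fm^2$. Now $u_{1,1}=F_2$ and $u_{2,1}=F_{21}+F_{12}$, so
\[
\chi(u_{1,1})=x(x+y),\qquad\chi(u_{2,1})=xy(x+y).
\]
Hence neither of these two functions lies in $\fm^2$.

The derivation $\delta=\partial-\partial'$ kills $p_1$. It therefore preserves $\fm$, and so also $\fm^2$. For $r\ge2$ we have $\partial'u_{r,s}=p_1^{\,r}\in\fm^2$, while $\partial$ deletes one leaf in all possible ways. It follows that for $1\le d\le r$,
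\[
\delta^{\,r-d}u_{r,s}\equiv(r-d)!\sum_e\binom se\binom{r-s}{d-e}u_{d,e}\pmod{\fm^2}.
\]
If $r\ne2s$, take $d=1$. By \eqref{eq:telescope}, the sum over $e$ is congruent to $(2s-r)u_{1,1}$. If $r=2s$, take $d=2$. The sum is then congruent to $\binom{s+1}2u_{2,1}$. In both cases it lies outside $\fm^2$, and hence so does $u_{r,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengthtwo}]
The function $K_{B(1,1,1,1)}$ is reducible by Theorem~\ref{thm:cyclic}. Conversely, let $B=B(i,j,k,l)$, and suppose that $K_B=gh$ with $g$ and $h$ homogeneous of positive degree. Let $w=i+k$ be the number of weak edges at $\hat1$.

\smallskip
\noindent\emph{Step 1: one factor is linear.}
We have
\[
u_{m,w}=\partial K_B=(\partial g)h+g(\partial h).
\]
If $g$ and $h$ both had degree at least two, the right side would lie in $\fm^2$, contrary to Lemma~\ref{lem:stars}. So $p_1$ divides $K_B$. By Proposition~\ref{prop:chains}, $B$ is not labelled. Hence $i,l\ge1$, which gives $m\ge2$ and $1\le w\le m-1$.

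Since $\Delta p_1=p_1\otimes1+1\otimes p_1$, each bihomogeneous component of $\Delta K_B$ vanishes in
\[
\QSym/(p_1)\otimes\QSym/(p_1).
\]
We compute in this ring for the rest of the proof. Put $u^*_{r,s}=\rho(u_{r,s})$, the generating function of the star whose centre lies below its leaves. These functions also satisfy Part~(1) of Lemma~\ref{lem:stars}.

\smallskip
\noindent\emph{Step 2: ideals with two elements.}
Since $u^*_{1,0}=-u^*_{1,1}$ in the quotient, Equation~\eqref{eq:coprodK} gives
\[
u^*_{1,1}\otimes\bigl((i-k)\,u_{m-1,w-1}+(j-l)\,u_{m-1,w}\bigr)=0.
\]
The first tensor factor is nonzero, so the second vanishes. If $m=2$, then $(i,j,k,l)=(1,0,0,1)$ and the second factor is $u_{1,0}-u_{1,1}$, which is nonzero by Lemma~\ref{lem:stars}. So $m\ge3$. At least one $u_{m-1,s}$ is then absent from the second factor, and Lemma~\ref{lem:stars} forces $i=k$ and $j=l$.

The same reasoning applies to $\rho(K_B)=K_{B(i,k,j,l)}$ and gives $i=j$. Thus $i=j=k=l=r$ for some $r\ge1$.

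\smallskip
\noindent\emph{Step 3: ideals with three elements.}
Such an ideal consists of $\hat0$ and two middle elements. Group these ideals by the number $e$ of the two middle elements whose upper edge is weak. The complement of the ideal has generating function $u_{4r-2,\,2r-e}$. For $e=0$ and for $e=2$, the ideals contribute
\[
\binom r2u^*_{2,0}+r^2u^*_{2,1}+\binom r2u^*_{2,2}=\binom{r+1}2u^*_{2,1}.
\]
For $e=1$ they contribute
\[
r^2\bigl(u^*_{2,0}+2u^*_{2,1}+u^*_{2,2}\bigr)=r^2u^*_{2,1}.
\]
As $u^*_{2,1}$ is nonzero in the quotient, $p_1$ must divide
\[
\binom{r+1}2u_{4r-2,\,2r}+r^2u_{4r-2,\,2r-1}+\binom{r+1}2u_{4r-2,\,2r-2}.
\]
By Lemma~\ref{lem:stars}, all $4r-1$ functions $u_{4r-2,s}$ must occur in this sum. Hence $4r-1=3$ and $r=1$.
\end{proof}

\begin{table}[htb]
\caption{Primality in $\QSym$. All posets and skew shapes are connected.}
\label{table:summary}
\centering
\small
\begin{tabular}{|l|l|l|}
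\hline
Family & Prime? & Source\\
\hline\hline
Monomial and fundamental functions & Always & \cite{LP}\\
Skew Schur functions & Always & \cite{BRvW,LP}\\
Naturally labelled posets & Always & \cite{LW}\\
\hline
Dual immaculate, extended Schur, row-strict versions & Always & Theorem~\ref{thm:imm}\\
The four quasisymmetric Schur bases & Always & Theorem~\ref{thm:qs}\\
Quasisymmetric Macdonald polynomials & Always & Corollary~\ref{cor:macdonald}\\
Bounded oriented posets of length two & All but $O_2$ & Theorem~\ref{thm:lengthtwo}\\
Oriented posets and double posets & Not always & Theorem~\ref{thm:cyclic}\\
\hline
Arbitrary labelled posets & Open & \cite{MW}\\
\hline
\end{tabular}
\end{table}

\end{document}
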